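\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\bG}{\mathbf G}
\newcommand{\Kf}{\mathsf K}
\newcommand{\pf}{\mathsf p}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\TV}{\mathsf{TV}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{Tensor Product Markov Chains in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the distance to stationarity of tensor product Markov chains for Chevalley and Steinberg groups in defining characteristic, for Frobenius kernels, and for small quantum groups. For the lazy walk the distance after $tq^2$ steps has order $(1+t)^{2h^\vee-3}e^{-\kappa t}$, where $h^\vee$ is the dual Coxeter number and $\kappa$ is explicit. Sharp mixing times had been proved only for forms of $\SL_2$. The proof needs no knowledge of the irreducible characters; the cancellation comes from Harish-Chandra's integral formula. We also prove the cutoff conjectured by Benkart, Diaconis, Liebeck and Tiep for tensoring with a random Frobenius twist on $\SL_2(2^n)$, and find its location and profile.
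\end{abstract}

\noindent\textbf{MSC Numbers (2020)}: 60J10, 20C20, 20C33, 20G42

\section{Introduction}

Let $G$ be a finite group and $V$ a $G$-module over an algebraically closed field of characteristic $p$. The tensor product Markov chain moves between simple modules according to
\begin{equation}\label{chain}
\Kf(L,L')=\frac{[L\otimes V:L']\,\dim L'}{\dim L\,\dim V},
\end{equation}
where the bracket is a composition multiplicity. It leaves invariant the distribution $\pi(L)=\dim L\dim P(L)/|G|$, with $P(L)$ the projective cover of $L$. The same definitions apply to a finite-dimensional Hopf algebra, whose dimension then replaces $|G|$. The \emph{lazy} walk is $\frac12(\Kf+\mathrm I)$. For any of these chains put
\[
d(\ell)=\max_L\|\Kf^\ell(L,\cdot)-\pi\|_{\TV},\qquad
d_\infty(\ell)=\max_{L,L'}\Big|\frac{\Kf^\ell(L,L')}{\pi(L')}-1\Big|.
\]

Benkart, Diaconis, Liebeck and Tiep \cite{BDLT} studied the walk driven by the natural module. They showed that order $q^2$ steps are necessary and sufficient for $\SL_2(q)$ with $q=p$, $p^2$ or $2^n$, and for the small quantum group of $\mathfrak{sl}_2$ at a $q$th root of unity. For $\SL_3(p)$ they proved that order $p^2\log p$ steps suffice, and remarked without proof that the logarithm can be removed. Our first result covers all types and all large $q$.

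\begin{thm}\label{main}
Let $\bG$ be a simple, simply connected algebraic group of rank $r$ with dual Coxeter number $h^\vee$, and give long roots squared length $2$. Let $V$ be a $\bG$-module whose weights generate the weight lattice, and put
\[
\kappa=\frac{2\pi^2}{r\dim V}\sum_\nu(\dim V_\nu)\,|\nu|^2 .
\]
Consider the lazy walk on a split or twisted form $\bG(\mathbb F_q)$. There are positive constants $c,C,q_0$, depending only on the root system and the character of $V$, such that for $q\ge q_0$ and $t=\ell/q^2\le cq$,
\[
c\,(1+t)^{2h^\vee-3}e^{-\kappa t}\ \le\ d(\ell)\ \le\ C\,(1+t)^{2h^\vee-3}e^{-\kappa t}.
\]
For $1\le t\le cq$ the same bounds hold for $d_\infty(\ell)$. The theorem also holds for the Frobenius kernel $\bG_n$ with $q=p^n$, and for the small quantum group at a root of unity of odd order $q$ (prime to $3$ in type $G_2$), with $V$ a module for Lusztig's quantum group.
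\end{thm}

So order $q^2$ steps are necessary and sufficient, and there is no cutoff. Theorem~\ref{general} is a more general version that allows non-lazy walks and semisimple groups.

The behavior changes when the module varies with $q$. For $\SL_2(2^n)$, tensor at each step with one of the $n$ Frobenius twists of the natural module, chosen uniformly. It is conjectured in \cite[\S5.4]{BDLT} that this walk has a cutoff at a time of order $n\log n$. Define
\begin{equation}\label{consts}
\gamma=\sum_{i\ge0}\Big(1-\cos\frac{\pi}{2^i}\Big),\quad
\beta=\sum_{i\ge1}2^{1-i}\sin\frac{\pi}{2^i},\quad
v=\frac12\prod_{i\ge2}\frac{1+\sec^2(\pi/2^i)}2 .
\end{equation}
Numerically, $\gamma\approx3.395$, $\beta\approx1.482$ and $v\approx0.836$.

\begin{thm}\label{cutoff}
Fix $c\in\mathbb R$, and let $\ell=\frac n\gamma\big(\frac12\log n+\log\log n+c\big)+o(n)$. For the random twist walk on $\SL_2(2^n)$,
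\[
\lim_{n\to\infty}d(\ell)=\erf\Big(\frac{\beta\sqrt v}{\gamma\sqrt8}\,e^{-c}\Big).
\]
In particular there is a cutoff at $n\log n/(2\gamma)$, with a window of order $n$.
\end{thm}

Three features of these results deserve comment.

\medskip
\noindent(a) \emph{No character tables.} The dimensions of the simple and projective modules are unknown in general, so $\pi$ is not explicit. We use only positivity and support properties of their characters, and these hold for every $p$.

\medskip
\noindent(b) \emph{Cancellation.} With $N$ the number of positive roots, the spectral expansion of $\Kf^\ell/\pi$ at $\ell\approx q^2$ has terms of size $q^N$, while its sum is bounded. Lemma~\ref{exact} performs this cancellation exactly.

\medskip
\noindent(c) \emph{Polynomial factors.} The cancellation leaves a power of $t$ in front of the exponential. This factor is present already for $\SL_2(p)$; see Section~\ref{examples}. A similar factor causes the $\log\log n$ shift in Theorem~\ref{cutoff}.

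\medskip
Section~\ref{lit} reviews related work. Section~\ref{setup} states the general theorem and gives examples. Sections~\ref{reps} and \ref{analysis} contain the algebraic and analytic halves of its proof. Section~\ref{sl2} treats $\SL_2(2^n)$ in continuous time, and the Appendix passes to discrete time.

\section{Literature review and related results}\label{lit}

\subsection{Tensor walks}
Fulman \cite{F} analyzed these chains for ordinary characters, and Fulman, Larsen and Tiep \cite{FLT} treat tensoring with Weil representations. The closest work to ours is \cite{BDLT}. Its upper bounds for $\SL_2$ pair the eigenvalues of the split torus with those of the nonsplit torus. Our alternating sum over the Weyl group extends that idea. Eigenvectors in the Hopf algebra setting are studied in \cite{GHR}.

In defining characteristic, McDowell \cite{McD} considers a related walk on indecomposable summands for $\SL_2(p)$, and Norris \cite{N} finds the diameter of the modular McKay graph of $\SL_m(p)$. The asymptotic formulas of \cite{LTV} concern a fixed category as $\ell\to\infty$. We know of no earlier proof of a sharp mixing time for these chains beyond forms of $\SL_2$.

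\subsection{Projective modules}
Chastkofsky \cite{Ch} and Jantzen \cite{J1} decomposed the projective characters of a Frobenius kernel on restriction to the finite group. We use their formula \eqref{CJ}, and include a short derivation in the generality needed here. Combining the Weyl denominator with Fourier analysis is a standard way to estimate multiplicities in characteristic zero; see Biane \cite{Bi}.

\subsection{Cutoff}
The error function profile is familiar from the hypercube \cite{DGM}. Hough \cite{Ho} proved cutoff for the walk on a cycle with steps $\pm2^i$, with the same constant $\gamma$ as in \eqref{consts}. The analogy with his walk is pointed out in \cite{BDLT}. His Fourier argument is for a reversible walk; we work instead with a likelihood ratio.

\section{Basic setup and first examples}\label{setup}

\subsection{Basic setup}
Let $\Phi$ be a root system of rank $r$, possibly reducible, in a Euclidean space $E$. It has $N$ positive roots, with half-sum $\rho$, Weyl group $W$ and weight lattice $X$. Write $X^+$ and $X_q$ for the dominant and the $q$-restricted weights. For $f=\sum f_xe^x$ put $f(1)=\sum f_x$ and $\bar f=\sum f_xe^{-x}$. Let $\bG$ be the simply connected semisimple group with root system $\Phi$. There are three cases.
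\begin{itemize}
\item[(I)] $G=\bG^F$, where $F$ is the Frobenius map of an $\mathbb F_q$-structure. It acts on $X$ as $q\sigma^{-1}$ for a diagram automorphism $\sigma$, which we take to be an isometry.
\item[(II)] $G$ is the Frobenius kernel $\bG_n$, and $q=p^n$.
\item[(III)] $G$ is the small quantum group at a root of unity of odd order $q$, prime to $3$ if $G_2$ occurs.
\end{itemize}
In (II) and (III) we set $\sigma=0$, let $F$ be multiplication by $q$ on $X$, and write $|G|=q^{2N+r}$. In all cases $|G|=q^{2N+r}(1+O(1/q))$.

Let $L(\lambda)$ be the simple module of highest weight $\lambda$ for $\bG$, or for Lusztig's quantum group (type~$1$). Let $\chi_\lambda$ be its character. The $L(\lambda)$ with $\lambda\in X_q$ restrict to a full set of simple $G$-modules \cite{St,J2,Lu}. Write $\pf_\lambda(1)$ for the dimension of the projective cover. For $W$-invariant $f$, let $[f:\chi_\lambda]$ be the composition multiplicity on $G$, extended linearly.

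Fix $b=\sum b_\nu e^\nu$, a convex combination of normalized characters $\operatorname{ch}V/\dim V$. The corresponding mixture of the chains \eqref{chain} satisfies
\begin{equation}\label{ratio}
\frac{\Kf^\ell(\mu,\lambda)}{\pi(\lambda)}=\frac{|G|\,[b^\ell\chi_\mu:\chi_\lambda]}{\chi_\mu(1)\,\pf_\lambda(1)}\qquad(\lambda,\mu\in X_q).
\end{equation}
If $\Kf_\mu$ denotes tensoring with $L(\mu)$, then $\Kf^\ell(\mu,\cdot)=\Kf^\ell(0,\cdot)\Kf_\mu$ and $\pi\Kf_\mu=\pi$. Hence the maximum defining $d(\ell)$ is attained at the trivial module.

Let $X_b$ be the lattice generated by differences of weights in the support of $b$. We assume that
\begin{equation}\label{H}
\ZZ\Phi\subseteq X_b\qquad\text{and}\qquad(q-\sigma)X+X_b=X.
\end{equation}
The second condition rules out periodicity caused by the center. Put
\[
X'=\{\mu\in X:(q-\sigma)\mu\in X_b\},\qquad a(\theta)=2\pi^2\sum_\nu b_\nu(\nu,\theta)^2,
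\]
and let $\Lambda\subset E$ be the lattice dual to $X'$. Since $X'\supseteq\ZZ\Phi$, only finitely many $\Lambda$ occur as $q$ varies. The form $a$ is positive definite and $W$-invariant.

For $\xi\in E$, let $k(\xi)$ be the number of positive roots not orthogonal to $\xi$. Define
\[
\kappa=\min_{0\ne\xi\in\Lambda}a(\xi),\qquad k=\max\{k(\xi):\xi\in\Lambda,\ a(\xi)=\kappa\}\ \ge1 .
\]

\begin{thm}\label{general}
Assume \eqref{H}, and put $t=\ell/q^2$. There are positive constants $c,C,q_0$, depending only on $\Phi$ and $b$, such that for $q\ge q_0$:
\begin{itemize}
\item[{\rm(i)}] $d(\ell)\ge c\,(1+t)^ke^{-\kappa t}$ for $0\le t\le cq$;
\item[{\rm(ii)}] $d_\infty(\ell)\le C\,t^ke^{-\kappa t+Ct/q}$ for all $t\ge1$.
\end{itemize}
\end{thm}

We make no claim about the exact order when $t>cq$.

\subsection{Examples}\label{examples}
\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{general}]
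Here $X_b=X$, so \eqref{H} holds and $\Lambda$ is the coroot lattice. Its shortest vectors are the long roots. Since $W$ acts irreducibly, $a(\theta)=2\pi^2r^{-1}|\theta|^2\sum b_\nu|\nu|^2$, which gives the stated $\kappa$.

Let $\xi$ be the highest root. Then $(\xi,\xi)=2$, every other positive root $\alpha$ has $(\alpha,\xi)\in\{0,1\}$, and $(2\rho,\xi)=2h^\vee-2$. So $k=2h^\vee-3$. Finally, $d\le1$ and $d\le\frac12d_\infty$.
\end{proof}

The table lists further cases. Here $V$ is the natural module, and only the first walk is lazy.
\begin{center}\small
\begin{tabular}{|l|l|c|c|}\hline
$G$ & step & $\kappa$ & $k$\\ \hline\hline
$\SL_m(q)$, $\mathsf{SU}_m(q)$ & $V$, lazy & $2\pi^2/m$ & $2m-3$\\
$\SL_m(q)$, $\gcd(m,q-1)=1$ & $V$ & $2\pi^2(m-1)/m^2$ & $m-1$\\
quantum $\mathfrak{sl}_m$, $\gcd(m,q)=1$ & $V$ & $2\pi^2(m-1)/m^2$ & $m-1$\\
$\SL_2(p^2)$, with $q=p$ odd & $V$ or $V\otimes V^{(p)}$, equally likely & $3\pi^2/4$ & $2$\\ \hline
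\end{tabular}
\end{center}
In the two middle rows $\Lambda$ is the weight lattice. In the last row $\bG=\SL_2\times\SL_2$ and $\sigma$ swaps the factors. Then $a=\pi^2(2\theta_1^2+\theta_2^2)$ on $\Lambda=\ZZ^2\cup(\ZZ+\frac12)^2$. The table includes the walks of Theorems 3.3, 4.1, 4.2, 5.1, 7.2 and Section~6 of \cite{BDLT}.

\medskip
\noindent\textbf{Remark.} In the arXiv version of \cite{BDLT}, the upper bounds in Theorems 3.3, 4.1, 4.2 and 5.1 are constant multiples of $e^{-\pi^2t}$, stated uniformly in $\ell$. By Theorem~\ref{general}(i) they need the corrections shown in the table. The orders of the mixing times found there are unaffected.

For the lazy walk on $\SL_2(p)$, the factor $t$ can be seen by hand. The two leading terms of the spectral expansion at the Steinberg module are
\[
(p+1)\cos^{2\ell}\frac{\pi}{p-1}-(p-1)\cos^{2\ell}\frac{\pi}{p+1},
\]
and this tends to $(2-4\pi^2t)e^{-\pi^2t}$ as $p\to\infty$ with $t$ fixed.

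\section{Composition multiplicities}\label{reps}

\subsection{Background on the representation theory}
Put $R=\ZZ[X]^W$ and $D_\mu=\sum_w\sgn(w)e^{w\mu}$. For $f\in\ZZ[X]$ put
\[
f^F=\sum_x f_xe^{Fx},\qquad\Psi(f)=\sum_x f_{Fx}e^x.
\]
The Steinberg character is $\St=\chi_{(q-1)\rho}=D_\rho^F/D_\rho$, of degree $q^N$. We use three standard facts.

\begin{itemize}
\item[(R1)] Each $f\in R$ is uniquely of the form $\sum_{\lambda\in X_q}\chi_\lambda\,\Pi_\lambda(f)^F$ with $\Pi_\lambda(f)\in R$. This is the tensor product theorem of Steinberg \cite[II.3.16--17]{J2} and Lusztig \cite{Lu}. In (I), the modules $L(\nu)^F$ and $L(\nu)$ agree on $G$. In (II) and (III), twisted modules are trivial on $G$, so $[f:\chi_\lambda]=\Pi_\lambda(f)(1)$.

\item[(R2)] For $z\in X$ there are integers $m(z,\cdot)\ge0$ with
\[
\St\,e^z=\sum_{\lambda\in X_q,\ \nu\in X}m(z,\lambda+q\nu)\,\chi_\lambda e^{q\nu}.
\]
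This is the decomposition of a graded baby Verma module into graded simple modules, for $\bG_n$ or the small quantum group. In (II) and (III), reciprocity gives $\pf_\lambda(1)=q^N\sum_zm(z,\lambda)$. See \cite[II.9, II.11.4]{J2} and \cite[\S\S2--4]{AJS}.

\item[(R3)] In (I), $\St=|W|^{-1}\sum_w\sgn(w)\operatorname{Ind}_{T_w}^G1$ as characters of $G$. Here the finite torus $T_w$ has character group $X/(q-w\sigma)X$. This is due to Deligne and Lusztig; see \cite[\S3.3, 7.5.4, 7.6.5]{Ca}.
\end{itemize}

The elements $\chi_\lambda e^{q\nu}$ have distinct highest weights, so they are linearly independent. Define $\phi_\lambda=\sum_zm(z,\lambda)e^z$.

\begin{lemma}\label{phi}
The element $\phi_\lambda$ lies in $R$, has nonnegative coefficients, and is supported in $|z|\le2q|\rho|$. Moreover $\phi_{(q-1)\rho}=1$, and
\begin{equation}\label{dual}
D_\rho\,\Pi_\lambda(f)=\Psi(f\bar\phi_\lambda D_\rho)\qquad(f\in R).
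\end{equation}
\end{lemma}

\begin{proof}
Applying $w\in W$ to (R2) gives $m(wz,\lambda)=m(z,\lambda)$. If $m(z,\lambda)>0$, then every weight of $\chi_\lambda$ is a weight of $\St\,e^z$. This gives the support bound, and it forces $z=0$ when $\chi_\lambda=\St$.

Since $m(z,\lambda+q\nu)=m(z-q\nu,\lambda)$, (R2) says that $\St\,g=\sum_\lambda\chi_\lambda\Psi(g\bar\phi_\lambda)^F$ for every $g\in\ZZ[X]$. Take $g=fD_\rho$. The left side is then $D_\rho^Ff$, and comparison with (R1) gives \eqref{dual}.
\end{proof}

\subsection{A lattice formula}
Let $\Delta(x)=\prod_{\alpha>0}(\alpha,x)$. Define a linear functional on $\mathbb C[X]$ by
\begin{equation}\label{S}
S(f)=\frac1{|W|}\sum_{w\in W}\sgn(w)\sum_{\mu\in X}
\begin{cases}f_{q\mu-w\sigma\mu}&\text{in (I)},\\[2pt]
\dfrac{\Delta(\mu)}{\Delta(\rho)}\,f_{q\mu-w\rho}&\text{in (II), (III)}.\end{cases}
\end{equation}
Let $\hgt\nu=\sum_{\alpha>0}(\nu,\alpha^\vee)$ and $h_0=\hgt\rho$. The heights of restricted weights lie in $[0,(q-1)h_0]$.

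\begin{prop}\label{tri}
There are integers $n(\lambda,\mu)\ge0$, for $\lambda,\mu\in X_q$, such that
\begin{equation}\label{nS}
S(f\bar\phi_\lambda)=\sum_\mu n(\lambda,\mu)[f:\chi_\mu]\quad(f\in R),\qquad
q^N\phi_\lambda(1)=\sum_\mu n(\lambda,\mu)\,\pf_\mu(1).
\end{equation}
They have the following properties.
\begin{itemize}
\item[{\rm(i)}] $n(\lambda,\lambda)=1$. If $\mu\ne\lambda$ and $n(\lambda,\mu)\ne0$, then $\hgt\mu\ge\hgt\lambda+q-1$.
\item[{\rm(ii)}] $q^N\phi_\lambda(1)\le C_0\,\pf_\lambda(1)$, where $C_0$ depends only on $\Phi$.
\end{itemize}
\end{prop}

\begin{proof}
In (II) and (III), expand the right side of \eqref{dual} in the $D_\mu$ with $\mu$ strictly dominant. Weyl's dimension formula gives $\Pi_\lambda(f)(1)=S(f\bar\phi_\lambda)$. So $n(\lambda,\mu)=\delta_{\lambda\mu}$ works.

Now consider (I), and view elements of $R$ as virtual Brauer characters. By (R3) and Frobenius reciprocity, $S(f)=\langle f,\St\rangle_G$ for $f\in R$. Put $n(\lambda,\mu)=S(\chi_\mu\bar\phi_\lambda)$. The projective characters $\pf_\mu$ are dual to the $\chi_\mu$, so $\St\,\phi_\lambda=\sum_\mu n(\lambda,\mu)\pf_\mu$. This gives \eqref{nS}.

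We next derive the formula of Chastkofsky and Jantzen,
\begin{equation}\label{CJ}
n(\lambda,\mu)=\sum_{\nu\in X^+}n_\nu(\lambda,\mu),\qquad
n_\nu(\lambda,\mu)=[L(\mu)\otimes L(\nu):L(\lambda)\otimes L(\nu)^F]_{\bG}.
\end{equation}
For $f\in R$, reindexing \eqref{S} gives $S(f)=\sum_\nu(fD_\nu)_{F\nu}$, summed over strictly dominant $\nu$. By \eqref{dual}, $n(\lambda,\mu)$ is therefore the sum of the diagonal entries of the operator $g\mapsto\Pi_\lambda(\chi_\mu g)$ on $R$, in the basis of Weyl characters. The right side of \eqref{CJ} is the corresponding sum in the basis $\chi_\nu$.

If $\chi_{\nu'}$ occurs in the image of $\chi_\nu$, then
\begin{equation}\label{ht}
\hgt\lambda+q\hgt\nu'\le\hgt\mu+\hgt\nu .
\end{equation}
So the operator strictly lowers heights above $h_0$, and preserves the span of the $\chi_\nu$ of height at most $h_0$. The Weyl characters of height at most $h_0$ have the same span. Both sums equal the trace on that span, which proves \eqref{CJ}.

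We have $n_0(\lambda,\mu)=\delta_{\lambda\mu}$, so (i) follows from \eqref{ht} with $\nu'=\nu$.

For (ii), restrict to $G$. There $\chi_\mu\chi_\nu$ contains $n_\nu(\lambda,\mu)$ copies of $\chi_\lambda\chi_\nu$, and $\chi_\nu\bar\chi_\nu$ contains the trivial character. Hence
\[
n_\nu(\lambda,\mu)\le\langle\chi_\mu\chi_\nu\bar\chi_\nu,\pf_\lambda\rangle_G=\langle\chi_\mu,\pf_\lambda\chi_\nu\bar\chi_\nu\rangle_G .
\]
The last number is the multiplicity of $\pf_\mu$ in the projective character $\pf_\lambda\chi_\nu\bar\chi_\nu$. Thus $\sum_\mu n_\nu(\lambda,\mu)\pf_\mu(1)\le\chi_\nu(1)^2\pf_\lambda(1)$. Only $\nu$ with $\hgt\nu\le h_0$ contribute to \eqref{CJ}, and $\chi_\nu(1)$ is at most the Weyl dimension. Summing over $\nu$ proves (ii).
\end{proof}

\section{Convergence analysis}\label{analysis}

In this section constants depend only on $\Phi$ and $b$, and $q$ is large. By \eqref{ratio} and Proposition~\ref{tri}, the quantity to estimate is
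\[
\varepsilon_\ell(y)=q^{-N}|G|\,S(b^\ell e^y)-1\qquad(y\in X).
\]

\subsection{An exact formula}
Identify $E$ with a Cartan subalgebra of a compact Lie algebra of type $\Phi$. Let $A:E\to E$ be the random map that applies a Haar-distributed element of the adjoint group and then projects orthogonally to $E$. Thus $\|A\|\le1$.

Write $\Delta(\partial)=\prod_{\alpha>0}\partial_\alpha$ and $[\Delta]=\Delta(\partial)\Delta$. The number $[\Delta]$ is positive, as $P(\partial)P$ is for any nonzero real homogeneous polynomial $P$. Harish-Chandra's formula \cite[Thm.~2]{HC} states that
\begin{equation}\label{HC}
\frac1{|W|}\sum_w\sgn(w)e^{2\pi i(wx,\theta)}=\frac{(2\pi i)^N\Delta(x)\Delta(\theta)}{[\Delta]}\ \EE\,e^{2\pi i(Ax,\theta)}.
\end{equation}

Let $\hat b(\theta)=\sum b_\nu e^{2\pi i(\nu,\theta)}$. Then $|\hat b|=1$ exactly on the dual lattice $X_b^*$. Also $\log\hat b(\theta)=-a(\theta)+O(|\theta|^3)$ near $0$, because $b$ has mean zero.

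Fix a smooth, compactly supported $\eta\ge0$ that equals $1$ near $0$ and whose $X_b^*$-translates sum to $1$. Its support meets $X_b^*$ only at $0$. So for some $c_1>0$,
\begin{equation}\label{gauss}
|\hat b(\theta)|\le e^{-c_1|\theta|^2}\quad\text{on the support of }\eta.
\end{equation}
Put $y'=y$ in case (I), and $y'=y+A\rho$ in cases (II) and (III). Define
\begin{gather*}
B=\big(1-q^{-1}(A\sigma)^{\mathsf T}\big)^{-1},\qquad
U(x)=\eta(x/q)\,\hat b(x/q)^\ell\,e^{2\pi i(y',x)/q},\\
I_\xi=\Delta(\partial)\big[(\Delta U)\circ B\big](\xi).
\end{gather*}
Note that $B=1+O(1/q)$, uniformly in $A$.

Call $(\ell,y)$ \emph{aligned} if $[X:X_b]$ divides $\ell$ and $y$ is a weight of $L(\mu_*)$, where $\mu_*=0$ in (I) and $\mu_*=\rho$ in (II) and (III).

\begin{lemma}\label{exact}
There is $\mu_0\in X$, which may be taken to be $0$ if $(\ell,y)$ is aligned, such that
\[
\varepsilon_\ell(y)=\frac{|G|}{q^{2N+r}[\Delta]}\sum_{0\ne\xi\in\Lambda}e^{-2\pi i(\mu_0,\xi)}\,\EE\big[\det(B)\,I_\xi\big].
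\]
\end{lemma}

\begin{proof}
The element $f=b^\ell e^y$ is supported on one coset of $X_b$. Let $\omega$ be the covolume of $X_b$, and put
\[
u(\theta)=\eta(\theta)\hat b(\theta)^\ell e^{2\pi i(y,\theta)},\qquad
g(x)=\omega\int_Eu(\theta)e^{-2\pi i(x,\theta)}\,d\theta .
\]
Then $g$ is a Schwartz function, and Fourier inversion on $E/X_b^*$ shows that $g(x)=f_x$ on that coset.

Modulo $\ZZ\Phi$, the subscripts in \eqref{S} do not depend on $w$. By \eqref{H}, they lie in the supporting coset exactly when $\mu$ lies in a certain coset $\mu_0+X'$. In the aligned case this coset is $X'$. Condition \eqref{H} also shows that $X'$ has covolume $\omega$. Thus $S(f)=\sum_{\mu\in\mu_0+X'}\Theta(\mu)$, where
\[
\Theta(x)=\frac1{|W|}\sum_w\sgn(w)
\begin{cases}g(qx-w\sigma x)&\text{in (I)},\\[2pt]
\dfrac{\Delta(x)}{\Delta(\rho)}\,g(qx-w\rho)&\text{in (II), (III)}.\end{cases}
\]

Insert the integral for $g$. Apply \eqref{HC} at $\sigma x$ in (I), where $\Delta(\sigma x)=\Delta(x)$, and at $\rho$ otherwise. In all cases
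\[
\Theta(x)=\frac{\omega(2\pi i)^N\Delta(x)}{[\Delta]}\,\EE\int_E\Delta(\theta)U(q\theta)\,e^{-2\pi i((q-A\sigma)x,\theta)}\,d\theta .
\]
Substitute $\theta=B\xi/q$ and integrate by parts $N$ times. This gives
\[
\Theta(x)=\frac{\omega}{q^{N+r}[\Delta]}\int_E\EE\big[\det(B)I_\xi\big]e^{-2\pi i(x,\xi)}\,d\xi .
\]
Poisson summation over $\mu_0+X'$ now yields
\[
S(f)=\frac1{q^{N+r}[\Delta]}\sum_{\xi\in\Lambda}e^{-2\pi i(\mu_0,\xi)}\,\EE\big[\det(B)I_\xi\big].
\]

It remains to show that the term $\xi=0$ equals $q^N/|G|$. In (II) and (III) we have $B=1$ and $I_0=[\Delta]$, so the term is $q^{-N-r}$, as required. In (I) the term is
\[
\frac1\omega\int_E\Theta=\frac1{|W|}\sum_w\frac{\sgn(w)}{\det(q-w\sigma)}=\frac1{|W|}\sum_w\frac{\sgn(w)}{|T_w|}.
\]
This equals $q^N/|G|$, by (R3) evaluated at the identity.
\end{proof}

\subsection{The leading terms}

\begin{prop}\label{est}
Let $t=\ell/q^2\ge1$.
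\begin{itemize}
\item[{\rm(i)}] If $|y|\le3q|\rho|$, then $|\varepsilon_\ell(y)|\le Ct^ke^{-\kappa t+Ct/q}$.
\item[{\rm(ii)}] If $(\ell,y)$ is aligned and $t\le q$, then
\[
\varepsilon_\ell(y)=(-t)^ke^{-\kappa t}\big(\Gamma+O(1/t+t/q)\big),
\]
where $\Gamma>0$ depends only on $\Phi$, $b$ and $\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
We estimate $I_\xi$ uniformly in $A$.

\smallskip
\noindent\emph{Terms with $a(\xi)>\kappa$.} We may assume that $B\xi/q$ lies in the support of $\eta$. We claim that for some fixed $\delta>0$,
\begin{equation}\label{far}
|\hat b(B\xi/q)|^{q^2}\le e^{-\kappa-\delta|\xi|^2}.
\end{equation}
As $\Lambda$ is discrete, we can choose $\delta\le c_1/8$ with $a(\xi)\ge\kappa+2\delta|\xi|^2$ for all these $\xi$. If $|\xi|\le\epsilon q$, Taylor expansion gives
\[
-q^2\log|\hat b(B\xi/q)|\ge a(\xi)-C(\epsilon+1/q)|\xi|^2 .
\]
This proves \eqref{far} in that range, for a small fixed $\epsilon$. If $|\xi|>\epsilon q$, then \eqref{gauss} gives the lower bound $c_1|\xi|^2/4$, which exceeds $\kappa+\delta|\xi|^2$ for large $q$.

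Because $\nabla\hat b(0)=0$, each derivative of $\hat b(x/q)$ of order between $1$ and $N$ is $O((1+|x|)/q^2)$. The other two factors of $U$ have bounded derivatives. Hence
\[
|I_\xi|\le Ct^N(1+|\xi|)^{2N}\,|\hat b(B\xi/q)|^{\ell-N}.
\]
By \eqref{far}, these terms together contribute $O(e^{-\kappa t})$.

\smallskip
\noindent\emph{Terms with $a(\xi)=\kappa$.} There are boundedly many. Near such a $\xi$ we have $U\circ B=e^{-t\psi+i\Omega}$. Here $\Omega$ is a real linear form of norm $O(|y'|/q)=O(1)$, and
\[
\psi(x)=-q^2\log\hat b(Bx/q)=a(x)+O(1/q),
\]
with the same error for derivatives of order up to $N$. By the product rule,
\[
I_\xi=e^{-t\psi(\xi)+i\Omega(\xi)}\sum_{j=0}^NP_jt^j .
\]
Each term of $P_j$ is a bounded factor times a derivative of $\Delta\circ B$ at $\xi$, of order $m\le N-j$. In particular $P_j=O(1)$.

The polynomial $\Delta$ vanishes at $\xi$ to order $N-k(\xi)$, and $B\xi=\xi+O(1/q)$. So for $m\le N-k(\xi)$ that derivative is $O(q^{m-N+k(\xi)})$. Therefore
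\begin{equation}\label{Pj}
P_j=O\big(q^{k(\xi)-j}\big)\qquad(j\ge k(\xi)).
\end{equation}
It follows that $|I_\xi|\le Ct^{k(\xi)}(1+t/q)^Ne^{-\kappa t+Ct/q}$. With Lemma~\ref{exact}, this proves (i).

For (ii) we compute $P_{k(\xi)}$. Up to $O(1/q)$, only terms with $m=N-k(\xi)$ survive. In such a term, each of the other $k(\xi)$ operators $\partial_\alpha$ produces a factor $-\partial_\alpha\psi(\xi)$. By $W$-invariance, $\partial_\alpha a(\xi)=a_\alpha(\alpha,\xi)$ with $a_\alpha>0$. So these operators must be the ones with $(\alpha,\xi)\ne0$.

Write $\Delta=\Delta_0\Delta_1$, where $\Delta_0$ is the product over the positive roots orthogonal to $\xi$. The remaining operators give $(\Delta_0(\partial)\Delta)(\xi)=[\Delta_0]\Delta_1(\xi)$, with $[\Delta_0]=\Delta_0(\partial)\Delta_0>0$. Thus
\[
P_{k(\xi)}=(-1)^{k(\xi)}\Gamma_\xi+O(1/q),\qquad
\Gamma_\xi=[\Delta_0]\prod_{\alpha>0,\ (\alpha,\xi)\ne0}a_\alpha(\alpha,\xi)^2>0 .
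\]
In the aligned case $\mu_0=0$ and $\Omega(\xi)=O(1/q)$. For $t\le q$ we also have $e^{-t\psi(\xi)}=e^{-\kappa t}(1+O(t/q))$. Now (ii) follows from \eqref{Pj} and Lemma~\ref{exact}. The constant is $\Gamma=[\Delta]^{-1}\sum\Gamma_\xi$, summed over the $\xi$ with $a(\xi)=\kappa$ and $k(\xi)=k$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}
We begin with the upper bound. Fix a starting state $\mu$, and put $\mathcal E(\lambda)=\Kf^\ell(\mu,\lambda)/\pi(\lambda)-1$. By \eqref{ratio} and \eqref{nS},
\begin{equation}\label{avg}
\sum_{\lambda'}n(\lambda,\lambda')\,\pf_{\lambda'}(1)\,\mathcal E(\lambda')
=q^N\phi_\lambda(1)\sum_y\frac{(\chi_\mu\bar\phi_\lambda)_y}{\chi_\mu(1)\phi_\lambda(1)}\,\varepsilon_\ell(y).
\end{equation}
By Lemma~\ref{phi}, the last sum is an average over weights with $|y|\le3q|\rho|$. Let $\varepsilon$ be the bound in Proposition~\ref{est}(i). Then Proposition~\ref{tri} gives
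\[
|\mathcal E(\lambda)|\le C_0\Big(\varepsilon+\max_{\hgt\lambda'\ge\hgt\lambda+q-1}|\mathcal E(\lambda')|\Big),
\]
where an empty maximum is $0$. Heights lie in $[0,(q-1)h_0]$, so this recursion ends after at most $h_0+1$ steps. Hence $|\mathcal E(\lambda)|\le C\varepsilon$, which is (ii).

For the lower bound, let $\lambda_*=(q-1)\rho$. Choose $t_1\ge1$ large and $c$ small, so that the error in Proposition~\ref{est}(ii) is at most $\Gamma/2$ for times between $t_1q^2$ and $2cq^3$. Given $\ell\le cq^3$, choose $\ell_0\in[t_1q^2,(t_1+1)q^2]$ such that $[X:X_b]$ divides $\ell+\ell_0$.

Apply \eqref{avg} at time $\ell+\ell_0$, with $\mu=\mu_*$ and $\lambda=\lambda_*$. The left side has only one term and $\phi_{\lambda_*}=1$, so every pair $(\ell+\ell_0,y)$ that occurs is aligned. For large $q$ we obtain
\[
\Big|\frac{\Kf^{\ell+\ell_0}(\mu_*,\lambda_*)}{\pi(\lambda_*)}-1\Big|\ge c'(1+t)^ke^{-\kappa t}.
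\]
On the other hand, the left side equals
\[
\Big|\sum_\nu\big(\Kf^\ell(\mu_*,\nu)-\pi(\nu)\big)\frac{\Kf^{\ell_0}(\nu,\lambda_*)}{\pi(\lambda_*)}\Big|\le2d(\ell)\big(1+d_\infty(\ell_0)\big).
\]
By (ii), $d_\infty(\ell_0)$ is bounded. This proves (i).\qed

\section{$\SL_2(2^n)$ with a random twist}\label{sl2}

\subsection{Introduction}
The notation of this section and the Appendix is independent of Sections~\ref{setup}--\ref{analysis}. For $j\in\ZZ/n$, let $c_j$ be half the Brauer character of the $j$th twist of the natural module. The double angle formula gives
\begin{equation}\label{carry}
c_j^2=\tfrac12(1+c_{j+1}).
\end{equation}
The normalized irreducible Brauer characters are the products $c_x=\prod_jc_j^{x_j}$ with $x\in\{0,1\}^n$. They form a basis of the algebra of class functions on elements of odd order.

We identify $\sum a_xc_x$ with the measure $(a_x)$, and put $\|\sum a_xc_x\|=\sum|a_x|$. This norm is submultiplicative, since each $c_xc_{x'}$ is a probability measure. By \cite[\S5.2]{BDLT}, $\pi$ is within $O(2^{-n})$ of the uniform distribution.

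The law after $\ell$ steps from the trivial module is $b^\ell$, where $b=n^{-1}\sum_jc_j$. As noted in Section~\ref{setup}, this is the worst starting state. We first study the continuous-time law $\mu_\tau=\exp(n\tau(b-1))$, where
\begin{equation}\label{tau}
\tau=\gamma^{-1}\big(\tfrac12\log n+\log\log n+c\big)+o(1).
\end{equation}

\subsection{The carry process}
Let $m_0,\dots,m_{n-1}$ be independent Poisson variables of mean $\tau$. Put $C_0=0$, and define successively
\[
M_j=m_j+C_j,\qquad X_j=M_j\bmod2,\qquad C_{j+1}\sim\mathrm{Binomial}\big(\lfloor M_j/2\rfloor,\tfrac12\big).
\]
We call $C_j$ the carry into site $j$. By induction, $\EE C_j\le\tau$. Since $\mu_\tau=\EE\prod_jc_j^{m_j}$, repeated use of \eqref{carry} gives
\[
\mu_\tau=\EE\big[c_Xc_0^{C_n}\big].
\]

Fix $x\in\{0,1\}^n$ and put $s_j=(-1)^{x_j}$. Let $g_j(u)$ be the generating function of $C_j$, conditional on $X_i=x_i$ for all $i<j$. The corresponding generating function of $M_j$ is $H_j(u)=e^{\tau(u-1)}g_j(u)$. Put $w_j=H_j(-1)$, so that $|w_j|\le e^{-2\tau}$. The conditional probability that $X_j=x_j$ is $(1+s_jw_j)/2$. Hence the density of $X$ with respect to the uniform distribution is
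\begin{equation}\label{density}
h_\tau(x)=\prod_{j=0}^{n-1}(1+s_jw_j).
\end{equation}

The next lemma shows that the last carry can be ignored.

\begin{lemma}\label{wrap}
$\|\mu_\tau-\mathrm{law}(X)\|\to0$.
\end{lemma}

\begin{proof}
Let $L=\lceil\tau^{1/4}\rceil$. Run the carry process a second time through sites $0,\dots,L-1$, with $X_j$ in place of $m_j$ and with initial carry $C_n$. Let $X'$ be the resulting string.

An incoming carry $e$ produces an outgoing carry of mean at most $e/2$. So the carry into site $L$ is nonzero with probability at most $\tau2^{-L}$. By \eqref{carry}, $\|\mu_\tau-\mathrm{law}(X')\|\le2\tau2^{-L}\to0$.

Fix the initial carry and the coin tosses of the second pass. The new $j$th digit is then the old one plus a function of the earlier digits, modulo $2$. So the second pass permutes $\{0,1\}^L$. It therefore suffices to show that $(X_0,\dots,X_{L-1})$ is asymptotically uniform and independent of $Y=(X_L,\dots,X_{n-1},C_n)$, in total variation. Uniformity holds with error at most $Le^{-2\tau}$.

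Given the history at the first $L$ sites, the law of $Y$ depends only on $C_L$. Couple two copies of the process from site $L$ on, started with carries $e$ and $0$, as follows. If the current carries differ by an even number, use the same Poisson variable. Otherwise use Poisson variables that differ by one. This can be arranged with failure probability at most $\tau^{-1/2}$, which bounds the total variation distance between a Poisson variable and its shift.

In the absence of failure, the two digits agree, and the values of $M_j$ differ by at most twice the difference of the carries. Sharing coin tosses, the expected absolute difference of the carries is then at least halved. Once the carries agree, the copies stay together. So the two laws of $Y$ are within $L\tau^{-1/2}+e2^{-L}$ of each other. Averaging over $e=C_L$ gives a bound that tends to $0$.
\end{proof}

\subsection{The likelihood ratio}
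Put $u_i=\cos(\pi/2^i)$ and $J=\lceil\tau\rceil$. For $j\ge1$ define
\[
y_j=x_{j-1}\prod_{i=2}^ju_i^{-x_{j-i}}.
\]
These numbers are bounded, since $\prod_{i\ge2}u_i>0$.

\begin{lemma}\label{bias}
Uniformly in $x$ and in $J\le j<n$,
\[
w_j=2\beta\tau e^{-\gamma\tau}\big(y_j+O(1/\tau)\big).
\]
\end{lemma}

\begin{proof}
Given $M_j$, the mean of $(2u^2-1)^{C_{j+1}}$ is $u^{M_j-X_j}$. Hence
\begin{equation}\label{rec}
g_{j+1}(2u^2-1)=u^{-x_j}\,\frac{H_j(u)+s_jH_j(-u)}{1+s_jw_j}.
\end{equation}
Each digit has conditional probability at least $1/3$. So $g_{j+1}'(1)\le\frac34(\tau+g_j'(1))$, and therefore $g_j'(1)\le3\tau$ for all $j$.

The series $g_j$ and $\tau g_j+g_j'$ have nonnegative coefficients. For $\frac12\le u\le1$ it follows that
\[
|H_j(-u)|\le e^{-\tau}H_j(u),\qquad|H_j'(-u)|\le e^{-\tau}H_j'(u).
\]
Put $r_j=g_j'/g_j$, and note that $u_{i-1}=2u_i^2-1$. For $i\ge2$, equation \eqref{rec} and its logarithmic derivative give
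\begin{align*}
g_{j+1}(u_{i-1})&=u_i^{-x_j}e^{-\tau(1-u_i)}g_j(u_i)\big(1+O(e^{-\tau})\big),\\
4u_i\,r_{j+1}(u_{i-1})&=\big(\tau+r_j(u_i)\big)\big(1+O(e^{-\tau})\big)-x_j/u_i .
\end{align*}

Now let $j\ge J$. The bound on the mean gives $g_{j-J}(u_J)=1-O(\tau4^{-J})$ and $0\le r_{j-J}(u_J)\le4\tau$. Apply the two recursions for $i=J,J-1,\dots,2$, ending at $u_1=0$. The first gives
\[
g_{j-1}(0)=\big(1+O(\tau e^{-\tau})\big)\prod_{i=2}^Ju_i^{-x_{j-i}}e^{-\tau(1-u_i)}.
\]
In the second, $4u_i>2$. So all the values are $O(\tau)$, and the errors sum to $O(1)$. Using $\prod_{m=2}^i(4u_m)^{-1}=2^{1-i}\sin(\pi/2^i)$, we get
\[
\tau+r_{j-1}(0)=\beta\tau+O(1).
\]

Finally, let $u\to0$ in \eqref{rec}, with $j-1$ in place of $j$. Up to a factor $1+O(e^{-2\tau})$, the value $g_j(-1)$ is $2H_{j-1}(0)$ if $x_{j-1}=0$, and $2H_{j-1}'(0)$ if $x_{j-1}=1$. In both cases
\[
w_j=e^{-2\tau}g_j(-1)=2e^{-3\tau}g_{j-1}(0)\big(x_{j-1}\beta\tau+O(1)\big).
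\]
Since $\gamma=3+\sum_{i\ge2}(1-u_i)$, the lemma follows.
\end{proof}

\begin{prop}\label{cont}
Put $\varsigma=\beta\sqrt v\,e^{-c}/\gamma$. If $\tau$ satisfies \eqref{tau}, then $\frac12\|\mu_\tau-\pi\|\to\erf(\varsigma/\sqrt8)$. If $\tau'$ satisfies \eqref{tau} with the same $c$, then $\|\mu_\tau-\mu_{\tau'}\|\to0$.
\end{prop}

\begin{proof}
Let $x$ be uniform. The $s_jy_j$ are bounded martingale differences with conditional variances $y_j^2$. Each $y_j$ is uniformly approximated by a function of boundedly many preceding digits, so $n^{-1}\sum y_j^2\to v$ in probability. By the martingale central limit theorem \cite[Cor.~3.1]{HH},
\[
Z_n=(nv)^{-1/2}\sum_{j=1}^{n-1}s_jy_j
\]
converges in law to a standard normal variable $Z$.

By \eqref{tau}, $\sqrt n\,\tau e^{-\gamma\tau}\to e^{-c}/(2\gamma)$. The sites $j<J$ contribute $O(Je^{-2\tau})=o(1)$ to $\log h_\tau$. For $j\ge J$, Lemma~\ref{bias} gives $w_j=O(n^{-1/2})$. Its error terms, multiplied by $s_j$, are martingale differences of total variance $O(\tau^{-2})$. Expanding the logarithm of \eqref{density} therefore shows that
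\[
\log h_\tau-\big(\varsigma Z_n-\varsigma^2/2\big)\to0\quad\text{in probability}.
\]

The $h_\tau$ are nonnegative with mean $1$, and their limit in law $e^{\varsigma Z-\varsigma^2/2}$ also has mean $1$. So they are uniformly integrable, and
\[
\tfrac12\EE|h_\tau-1|\to\tfrac12\EE\big|e^{\varsigma Z-\varsigma^2/2}-1\big|=\erf(\varsigma/\sqrt8).
\]
As $Z_n$ does not depend on $\tau$, we also have $\EE|h_\tau-h_{\tau'}|\to0$. Lemma~\ref{wrap} completes the proof.
\end{proof}

\section{Appendix. From continuous to discrete time}

We use Cauchy's formula, as in analytic de-Poissonization \cite{JS}. It requires a small gain over the trivial bound at complex times.

\begin{lemma}\label{gain}
There is an absolute constant $\delta>0$ such that, for $n\ge2$ and $z=\varrho e^{i\varphi}$ with $\varrho\ge1$ and $|\varphi|\le\pi$,
\[
\|\exp(nzb)\|\le\exp\big(n\varrho(1-\delta\varphi^2)\big).
\]
\end{lemma}

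\begin{proof}
Suppose first that $\varrho\le2$. Expand $\exp(zc_j)\exp(zc_{j+1})$ as a double power series. The norms of the terms sum to $e^{2\varrho}$. Two of the terms combine, by \eqref{carry}, to give
\[
zc_{j+1}+\tfrac12z^2c_j^2=\tfrac14z^2+\big(z+\tfrac14z^2\big)c_{j+1}.
\]
This has norm at most $\varrho+\varrho^2/2-\delta_1\varphi^2$, for an absolute $\delta_1>0$. So the product has norm at most $\exp(2\varrho-\delta_2\varphi^2)$, for an absolute $\delta_2>0$.

Multiply over $\lfloor n/2\rfloor$ disjoint pairs of sites, using the trivial bound $e^\varrho$ at a leftover site. For general $\varrho$, split $z$ into $\lfloor\varrho\rfloor$ equal parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cutoff}]
Put $\tau=\ell/n$, which satisfies \eqref{tau}. By Proposition~\ref{cont}, it suffices to show that $\|b^\ell-\mu_\tau\|\to0$. Choose a linear functional $\mathcal L_n$ of norm at most $1$ with $\mathcal L_n(b^\ell-\mu_\tau)=\|b^\ell-\mu_\tau\|$. Define the entire function
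\[
\Xi_n(\zeta)=\mathcal L_n\big(\mu_{\tau\exp(\zeta/\sqrt\ell)}-\mu_\tau\big),
\]
where $\mu_z=\exp(nz(b-1))$ for complex $z$.

The bound $\|\mu_z\|\le\exp(n(|z|-\operatorname{Re}z))$ shows that the $\Xi_n$ are uniformly bounded on compact sets. For real $\zeta$ we have $\tau e^{\zeta/\sqrt\ell}-\tau\to0$, so $\Xi_n(\zeta)\to0$ by Proposition~\ref{cont}. By Vitali's theorem, $\Xi_n(\zeta)\to0$ for every complex $\zeta$.

Apply Cauchy's formula for the $\ell$th Taylor coefficient to $\exp(zb)$ and to $\exp(z)$, on the circle $|z|=\ell$. It gives
\[
\|b^\ell-\mu_\tau\|=\frac{\ell!\,e^\ell}{2\pi\ell^{\ell+1/2}}\int_{-\pi\sqrt\ell}^{\pi\sqrt\ell}\Xi_n(iy)\exp\Big(\ell\big(e^{iy/\sqrt\ell}-1\big)-iy\sqrt\ell\Big)\,dy .
\]
The prefactor is bounded, by Stirling's formula. By Lemma~\ref{gain}, the integrand has modulus at most $e^{-\delta y^2}+e^{-2y^2/\pi^2}$. Dominated convergence finishes the proof.
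\end{proof}

\end{document}
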